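\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{tikz-cd}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\hTP}{\widehat{\mathrm{TP}}}
\newcommand{\hHP}{\widehat{\mathrm{HP}}}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\cone}{cone}

\newtheorem{Th}{Theorem}
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the Petrov--Vologodsky theorem]
{On the Petrov--Vologodsky theorem for periodic topological cyclic homology}
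\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrov and Vologodsky identified, after $p$-completion, $\TP$ of a DG category over a perfect field $k$ of odd characteristic $p$ with $\HP$ of a lifting to $W(k)$. We give a short proof, in which the isomorphism comes from rescaling a basis of the Hochschild complex of $k$ over $W(k)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a perfect field $k$ of characteristic $p$ and put $W=W(k)$. The periodic topological cyclic homology of a small DG category $\cC$ over $k$ is the spectrum $\TP(\cC)=\THH(\cC)^{tS^1}$ (see \cite{he}). By a lifting of $\cC$ we mean a DG category $\tC$ over $W$, with termwise flat complexes of morphisms, equipped with a quasi-equivalence $\tC\otimes_Wk\to\cC$. Its periodic cyclic homology is $\HP(\tC/W)=\HH(\tC/W)^{tS^1}$. A hat stands for $p$-completion. The purpose of this note is to give a short proof of the following theorem.

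\begin{Th}[{Petrov--Vologodsky, \cite[Theorem 1]{pv}}]\label{main}
Suppose that $p$ is odd. Let $\cC$ be an arbitrary DG category over $k$ and let $\tC$ be a lifting of $\cC$. Then there is an isomorphism of spectra
\begin{equation}\label{maineq}
\hTP(\cC)\iso\hHP(\tC/W),
\end{equation}
natural in the pair $(\cC,\tC)$. It is $W$-linear on homotopy groups.
\end{Th}

The idea is as follows. The two sides of \eqref{maineq} are the completed values at $X=\THH(k)$ and at $X=W$ of the functor
$$\Phi(X)=\big(\THH(\tC)\otimes_{\THH(W)}X\big)^{tS^1},$$
defined on $S^1$-equivariant $\THH(W)$-modules. We join these two modules by a diagram
\begin{equation}\label{zigzag}
\THH(k)\longrightarrow\HH(k/W)\xrightarrow{\ \lambda\ }N\xleftarrow{\ \iota\ }W
\end{equation}
that does not depend on $\tC$. Here $N$ is an explicit mixed complex, free of rank one in each non-negative degree.

To see where $N$ comes from, note that $\HH(k/W)$ has a model with a basis $e_n,f_n$, $n\geq0$, in which $bf_n=pe_n$ and $Bf_n=(n+1)e_{n+1}$. The associated periodic complex, with differential $b+uB$, retracts onto $W((u))$ by the rule
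\begin{equation}\label{retraction}
e_n\mapsto\frac{(-p)^n}{n!}\,u^{-n},\qquad f_n\mapsto0.
\end{equation}
This rule involves negative powers of $u$, and it does not come from an equivariant map $\HH(k/W)\to W$. For odd $p$, however, half of the $n$ factors of $p$ suffice to cancel the denominator. We put this half into the map $\lambda$ and the other half into the differential of $N$. As a result, $N/p$ differs from $k$ by two objects with free circle action, on which $\Phi$ vanishes. Thus $\Phi(X)/p\simeq\Phi(k)$ for $X=N$. The same is obvious for $X=W$, and it follows from B\"okstedt periodicity for $X=\THH(k)$. Therefore $\Phi$ takes the maps $\THH(k)\to N\leftarrow W$ to isomorphisms modulo $p$.

We know of two earlier proofs of Theorem \ref{main}. The original one \cite{pv} constructs a multiplicative Gauss--Manin connection and derives from it an $E_\infty$-augmentation of $\HH(k/W)$ in a $p$-completed Verdier quotient of the category of equivariant $W$-modules. Both sides of \eqref{maineq} are then compared with a bar construction on this augmentation. The proof of Devalapurkar and Raksit \cite[Theorem 0.5.1]{dr} rests on their description of $\THH(\bZ)$ in terms of the image of $J$ spectrum, which uses the computations of B\"okstedt and Madsen, and on a nilpotence theorem for that spectrum \cite[Theorems 0.1.4 and 0.3.2]{dr}. It shows in addition that the comparison can be made lax symmetric monoidal and $\bZ_p^{tS^1}$-linear; we do not address this refinement. There is also a theorem of Mao \cite[\S6]{m}, valid for all $p$, which compares de-completed versions of the two theories by adapting the ideas of \cite{pv} and an observation of Raksit.

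In the argument below, the constructions of \cite{pv} and \cite{dr} just described are replaced by the formulas \eqref{defN} and \eqref{deflambda} for $N$ and $\lambda$. We need no multiplicative structure on either of them. Apart from generalities on circle actions, the only result we quote to construct \eqref{maineq} is the classical computation of $\THH(k)$ and of its homotopy fixed points.

Several ideas are borrowed. The plan of mapping $\TP(\cC)$ to $\HP(\cC/W)$, retracting, and testing the result modulo $p$ is that of \cite{pv}, as is the use of finite filtrations with induced quotients. Formula \eqref{retraction} is the cyclic form of Bhatt's splitting of the derived de Rham complex of $k$ over $W$ \cite[Corollary 8.6]{b}. The case $X=\THH(k)$ of Lemma \ref{modp}, which we prove in full, is the isomorphism $\TP(\cC)/p\simeq\HP(\cC/k)$ of Bhatt, Morrow and Scholze \cite{bms} (see also \cite[Theorem 3.4]{amn}). The method of comparing coefficient objects before tensoring with $\THH(\tC)$ is used in \cite{ammn} and \cite{dr}.

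\section{The Hochschild complex of $k$ over $W(k)$ revisited}\label{mixed}

We first fix some conventions. Gradings are homological, tensor products and Hochschild homology are derived, and $X/p$ is the cone of multiplication by $p$ on $X$. Write $\Mod_{W[S^1]}=\Fun(BS^1,\Mod_W)$, and let $s_!$ be the left adjoint of the forgetful functor $s^*\colon\Mod_{W[S^1]}\to\Mod_W$. Objects of the form $s_!V$ are called \emph{induced}. The Tate construction vanishes on them \cite[\S I.4]{ns}. By the projection formula $M\otimes_Ws_!V\simeq s_!(s^*M\otimes_WV)$, it follows that
\begin{equation}\label{induced}
(M\otimes_Ws_!V)^{tS^1}=0\qquad\text{for all }M\in\Mod_{W[S^1]},\ V\in\Mod_W.
\end{equation}

A \emph{mixed complex} is a DG module over $\Lambda=W[B]/(B^2)$, where $\deg B=1$. We denote its differential by $b$. The $\infty$-category $\Mod_{W[S^1]}$ is equivalent to the derived $\infty$-category of mixed complexes. Under this equivalence, $\HH(E/W)$ for a flat DG algebra $E$ corresponds to the normalized Hochschild complex of $E$, with its total differential $b$ and Connes' operator $B$ \cite[Theorem 2.3]{ho}. The equivalence commutes with the forgetful functors, hence with their left adjoints, so $s_!V$ corresponds to $\Lambda\otimes_WV$. We use it only to write down objects and morphisms, and need no compatibility with tensor products.

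The following computation is standard (compare \cite[\S2]{kn}).

\begin{lm}\label{model}
The object $\HH(k/W)$ is represented by the mixed complex $H$ with $W$-basis $e_n,f_n$, $n\geq0$, where $\deg e_n=2n$, $\deg f_n=2n+1$, and
$$be_n=Be_n=0,\qquad bf_n=p\,e_n,\qquad Bf_n=(n+1)\,e_{n+1}.$$
\end{lm}

\begin{proof}
Resolve $k$ by the DG algebra $E=W\oplus W\epsilon$ with $\deg\epsilon=1$, $\epsilon^2=0$ and $d\epsilon=p$. Its normalized Hochschild complex $\bigoplus_nE\otimes_W((E/W)[1])^{\otimes n}$ has the basis
$$e_n=1[\epsilon|\cdots|\epsilon],\qquad f_n=\epsilon[\epsilon|\cdots|\epsilon],$$
with $n$ entries in the brackets. Since $\epsilon^2=0$, and since a chain with a scalar in the brackets is zero, we have $bf_n=pe_n$ and $Be_n=0$. For $n\geq 1$ the element $be_n$ is a multiple of $f_{n-1}$, and $b^2=0$ forces it to vanish. Finally, $Bf_n$ is a sum over $n+1$ cyclic permutations. Each of them contributes $e_{n+1}$ with no sign, because $\epsilon$ has even degree in $(E/W)[1]$.
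\end{proof}

We can now construct the right-hand part of \eqref{zigzag}.

\begin{Th}\label{key}
Suppose that $p$ is odd. There are a connective object $N\in\Mod_{W[S^1]}$ with $\pi_0N=k$ and morphisms
$$\HH(k/W)\xrightarrow{\ \lambda\ }N\xleftarrow{\ \iota\ }W$$
with the following properties.
\begin{itemize}
\item[(i)] On $\pi_0$, the morphism $\lambda$ is the identity of $k$, and $\iota$ is the projection $W\to k$.
\item[(ii)] The fiber of the truncation $N/p\to\pi_0(N/p)=k$ is an extension of two induced objects.
\end{itemize}
\end{Th}

\begin{proof}
Let $N$ be the mixed complex with $W$-basis $x_n,y_n$, $n\geq0$, where $\deg x_n=2n$, $\deg y_n=2n+1$, and
\begin{equation}\label{defN}
bx_n=Bx_n=0,\qquad
by_n=\begin{cases}p\,x_n,&n\text{ even},\\ x_n,&n\text{ odd},\end{cases}
\qquad By_n=x_{n+1}.
\end{equation}
Put $\iota(1)=x_0$, and define $\lambda\colon H\to N$ by
\begin{equation}\label{deflambda}
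\lambda(e_n)=\frac{p^{\lfloor n/2\rfloor}}{n!}\,x_n,\qquad
\lambda(f_n)=\frac{p^{\lceil n/2\rceil}}{n!}\,y_n.
\end{equation}
The coefficients lie in $W$, because $v_p(n!)$ is an integer and $v_p(n!)\leq n/(p-1)\leq n/2$. Moreover,
$$b\lambda(f_n)=\frac{p^{\lfloor n/2\rfloor+1}}{n!}\,x_n=\lambda(bf_n),\qquad
B\lambda(f_n)=\frac{p^{\lfloor(n+1)/2\rfloor}}{n!}\,x_{n+1}=\lambda(Bf_n).$$
So $\lambda$ and $\iota$ are morphisms of mixed complexes, and (i) is clear.

Since $N$ is termwise free, $N/p$ is represented by $N/pN$. The fiber in (ii) is the part $K\subset N/pN$ of positive degree. It has the $k$-basis $y_n,By_n$, $n\geq0$. Let $K'\subset K$ be the span of the $y_n,By_n$ with $n$ even. For $n$ even we have $by_n=0$ in $K$, and for $n$ odd we have $by_n=By_{n-1}\in K'$. Hence $K'$ is a mixed subcomplex, and $b$ vanishes both on $K'$ and on $K/K'$. In other words,
$$K'=\Lambda\otimes_W\bigoplus_{n\text{ even}}k\,y_n,\qquad
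K/K'=\Lambda\otimes_W\bigoplus_{n\text{ odd}}k\,y_n.$$
This proves (ii).
\end{proof}

\begin{rem}
The integrality of \eqref{deflambda} is the only place where we use that $p$ is odd. For $p=2$ it fails at $n=4$. The underlying reason is that $2^n/n!$ does not tend to zero in $\bZ_2$, which is the obstruction pointed out in \cite[Remark 2.8]{pv}.
\end{rem}

\section{Reduction modulo $p$. Proof of the main theorem}

We recall B\"okstedt periodicity in its equivariant form (see \cite[\S IV.4]{ns} for $k=\bF_p$, and \cite[\S6]{bms} or \cite[\S3]{amn} in general). There are classes $\sigma\in\pi_2\THH(k)^{hS^1}$ and $t\in\pi_{-2}\THH(k)^{hS^1}$ such that
\begin{equation}\label{bokstedt}
\sigma t=p,\qquad\pi_*\THH(k)=k[\sigma],\qquad\pi_*\TP(k)=W[t^{\pm1}].
\end{equation}
Here the same letters denote the images of these classes under the canonical maps.

Let $\cM$ be the $\infty$-category of $\THH(W)$-modules in spectra with an action of $S^1$. As $\THH(W)$ is connective, $\cM$ has a $t$-structure whose truncations are those of the underlying spectra. We regard equivariant modules over $\THH(k)$ and over $W$ as objects of $\cM$, by restriction along the equivariant $E_\infty$-maps $\THH(W)\to\THH(k)$ and $\THH(W)\to W$. The standard base change isomorphisms read
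\begin{equation}\label{basechange}
\begin{aligned}
\THH(\tC)\otimes_{\THH(W)}\THH(k)&\simeq\THH(\tC\otimes_Wk)\simeq\THH(\cC),\\
\THH(\tC)\otimes_{\THH(W)}W&\simeq\HH(\tC/W).
\end{aligned}
\end{equation}
They hold termwise for the cyclic bar constructions, and geometric realization commutes with relative tensor products. In the same way $\HH(k/W)\simeq\THH(k)\otimes_{\THH(W)}W$, which gives the first arrow of \eqref{zigzag}. Together with Theorem \ref{key}, this defines \eqref{zigzag} as a diagram in $\cM$.

Consider the exact functor
$$\Phi\colon\cM\to\Sp,\qquad\Phi(X)=\big(\THH(\tC)\otimes_{\THH(W)}X\big)^{tS^1}.$$
By \eqref{basechange}, we have $\Phi(\THH(k))=\TP(\cC)$ and $\Phi(W)=\HP(\tC/W)$.

\begin{lm}\label{modp}
Let $X$ be one of the objects $W$, $N$, $\THH(k)$. Then $\Phi$ takes the truncation $X/p\to\pi_0(X/p)=k$ to an isomorphism.
\end{lm}

\begin{proof}
For $X=W$ the truncation is itself an isomorphism.

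By \eqref{basechange}, the restriction of $\Phi$ to $\Mod_{W[S^1]}$ is $(\HH(\tC/W)\otimes_W-)^{tS^1}$. It vanishes on induced objects by \eqref{induced}. So the case $X=N$ follows from Theorem \ref{key}(ii).

Let $X=\THH(k)$. The classes in \eqref{bokstedt} factor multiplication by $p$ into equivariant $\THH(k)$-linear maps $X\xrightarrow{t}X[2]\xrightarrow{\sigma}X$. We get a cofiber sequence
$$\cone(t)\longrightarrow X/p\longrightarrow\cone(\sigma).$$
Its first term lies in degrees $\geq1$. Its last term lies in degree $0$, since $\pi_*X=k[\sigma]$. Hence the second arrow is the truncation. The transformation $(-)^{hS^1}\to(-)^{tS^1}$ is lax symmetric monoidal \cite[Corollary I.4.3]{ns}, so $\Phi(t)$ is the action of $t\in\pi_{-2}\TP(k)$ on the $\TP(k)$-module $\TP(\cC)$. This class is invertible, and therefore $\Phi(\cone(t))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
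Reduce \eqref{zigzag} modulo $p$. By Theorem \ref{key}(i) and the functoriality of truncation, we obtain a commutative diagram in $\cM$
$$
\begin{tikzcd}
\THH(k)/p\arrow[r]\arrow[d]&N/p\arrow[d]&W/p\arrow[l]\arrow[d]\\
k\arrow[r,"\sim"]&k&k\arrow[l,"\sim"']
\end{tikzcd}
$$
By Lemma \ref{modp}, the functor $\Phi$ inverts the vertical arrows. Hence it inverts the two upper arrows. Since $\Phi$ is exact, this says that both maps
\begin{equation}\label{final}
\TP(\cC)\longrightarrow\Phi(N)\longleftarrow\HP(\tC/W)
\end{equation}
are isomorphisms modulo $p$. They therefore become isomorphisms after $p$-completion, which gives \eqref{maineq}. The construction is natural in $(\cC,\tC)$, because \eqref{basechange} is natural and \eqref{zigzag} is fixed.

It remains to check that \eqref{maineq} is $W$-linear on homotopy groups. The maps \eqref{final} are $\TP(W)$-linear. After completion, the ring $R=\pi_0\hTP(W)$ acts on the homotopy groups of the two sides through the homomorphisms
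$$\alpha\colon R\to\pi_0\TP(k)=W,\qquad\beta\colon R\to\pi_0W^{tS^1}=W.$$
So it suffices to find a common section of $\alpha$ and $\beta$. Let $\bS_W$ be the spherical Witt vectors of $k$. This is a connective $p$-complete $E_\infty$-ring with $\pi_0\bS_W=W$ and $\bS_W\otimes\bF_p\simeq k$ \cite[Example 5.2.7]{lu}. Since $\HH(k/\bF_p)=k$, the augmentation $\THH(\bS_W)\to\bS_W$ is an isomorphism on $\bF_p$-homology. Both spectra are connective, so it is an isomorphism modulo $p$. This yields ring maps
$$\bS_W\longrightarrow(\bS_W^{tS^1})^\wedge_p\simeq\hTP(\bS_W)\longrightarrow\hTP(W),$$
and hence a homomorphism $\gamma\colon W\to R$. By the naturality of the augmentation, $\alpha\gamma$ and $\beta\gamma$ are ring endomorphisms of $W$ that induce the identity on $k$. As $k$ is perfect, both are the identity.
\end{proof}

\begin{rem}
The proof uses nothing about $\THH(\tC)$ except that it is an object of $\cM$. For odd $p$ and any $T\in\cM$, it gives a natural isomorphism between the $p$-completions of $(T\otimes_{\THH(W)}\THH(k))^{tS^1}$ and $(T\otimes_{\THH(W)}W)^{tS^1}$. No boundedness assumption arises because the Tate construction is never interchanged with an infinite colimit.
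\end{rem}

\end{document}
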